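\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,slashed,bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Inverse Radon transform and a dispersion relation in skewness
for the transverse-momentum dependent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Radon representation of generalized transverse-momentum
dependent distributions with the Wilson lines taken into account.
For regulated Feynman graphs of any order, we prove that the double
distribution is analytic in the skewness outside the cut $[-1,1]$, and
that the future- and past-pointing Wilson lines give its two boundary
values. The $T$-odd part is therefore a finite Hilbert transform of the
$T$-even part. This expresses the Sivers function through the real part
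alone, and it identifies the role of the additional term in the inverse
Radon transform proposed by Anikin and Szymanowski. The relations survive
the removal of the regulators under an explicit convergence condition.
They reproduce the imaginary parts known from a one-loop calculation.
\end{abstract}
\maketitle

\section{Introduction}

The three-dimensional structure of the nucleon is encoded in off-forward
matrix elements of nonlocal quark operators. On the light cone they are
described by generalized parton distributions (GPDs) and double
distributions (DDs) \cite{DM,Ji,Rad97}. At nonzero transverse separation
they are described by generalized transverse-momentum dependent
distributions (GTMDs) \cite{MMS}. GTMDs depend on the direction of the
Wilson lines and are complex, with $T$-even real parts and $T$-odd
imaginary parts. The Sivers function \cite{Sivers,BHS,Collins} is the
forward limit of one of the imaginary parts.

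A GPD is the Radon transform of a DD, the skewness $\xi$ being the slope
of the integration line \cite{Ter,Chouika}. Anikin and Szymanowski
\cite{AS} applied this picture to GTMDs. They inverted the transform over
half of the angular range and obtained an additional term. Their main
result writes the Sivers function as a sum of two integrals over all real
$\xi$, one containing the real and the other the imaginary part of a
GTMD. The additional term has been developed further in \cite{Anikin}.
In these works the function under the Radon transform does not depend on
the slope. In that setting, as we recall below, the additional term
cannot relate the real and imaginary parts.

Other links between $T$-odd and $T$-even functions are known. The lensing
relation \cite{Burkardt,MMG} connects the Sivers function with a GPD, but
it holds only in particular models \cite{PRB}. The closest result in QCD
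is that of Bertone, Echevarria, del Rio and Rodini \cite{BERR}. They found
at one loop that the two parts mix under matching and evolution in the
region $|x|<|\xi|$. This region is absent in the forward limit.

We show that the $T$-even part {\it determines} the $T$-odd part, to all
orders and for all $x$. The Wilson lines make the DD depend on $\xi$, and
this dependence is analytic. The resulting dispersion relation,
Eq.~(\ref{main}), gives the Sivers function, Eq.~(\ref{Siv1}), from the
real part at $|\xi|<1$, with no subtraction constant. We also obtain a
valid mixing relation for the additional term of \cite{AS}, and we show
that a $\xi$-independent DD would force the Sivers function to vanish.
These statements are proved for regulated graphs. Their transfer to the
renormalized nucleon matrix element requires the convergence condition
stated in Sec.~\ref{limit}, which we assume.

Several tools are borrowed. We use the parametric method by which
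Radyushkin established the support of parton distributions
\cite{Rad84,Rad97}, invariant amplitudes in position space as in
\cite{Musch}, and Tricomi's inversion of the finite Hilbert transform
\cite{Tricomi}. Analyticity has been used to compare Wilson-line
directions in vacuum soft factors \cite{Vlad,Liu}. The dispersion
relations of \cite{AT,DI} concern hard amplitudes, whereas ours concerns
the distribution itself.

The exposition has a mathematical and a physical half.
Section~\ref{math} treats the Radon transform of functions which are
analytic in the slope. Sections~\ref{graphs} and \ref{phys} show that
GTMDs are of this kind and draw the consequences.

\section{Starting point: the Radon and Hilbert transforms}
\label{math}

\subsection{The case of a function $f$ independent of the slope}

Let $f(\beta,\alpha)$ be supported in the rhombus
$\Omega=\{|\beta|+|\alpha|\le1\}$. (The names $\alpha$ and $\beta$ are
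interchanged relative to \cite{AS}.) We put
\begin{align}
\hat f(\nu,\sigma)&=\int d\beta\,d\alpha\,
e^{-i\nu\beta-i\sigma\alpha}f(\beta,\alpha),\\
W(x,\xi)&=\int d\beta\,d\alpha\,\delta(x-\beta-\xi\alpha)f(\beta,\alpha).
\label{radon}
\end{align}
Then $\hat W(\nu,\xi)\equiv\int dx\,e^{-i\nu x}W=\hat f(\nu,\nu\xi)$.
Up to a common normalization, the standard and the additional terms of
\cite{AS} are
\begin{align}
f_S[W]&=-\frac{1}{2\pi^2}\int d\xi\,d\eta\,\frac{\mathcal P}{\eta^2}\,
W(\eta+\beta+\xi\alpha,\xi),\nonumber\\
f_A[W]&=\frac1{2\pi}\int d\xi\;(\partial_xW)(\beta+\xi\alpha,\xi),
\end{align}
with $\xi$ running over the real axis. Since
$\int d\eta\,e^{i\nu\eta}\mathcal P/\eta^2=-\pi|\nu|$, we have
\begin{equation}
\begin{Bmatrix}f_S\\ f_A\end{Bmatrix}=\int\frac{d\nu}{4\pi^2}
\begin{Bmatrix}|\nu|\\ i\nu\end{Bmatrix}e^{i\nu\beta}
\int d\xi\,e^{i\nu\alpha\xi}\,\hat W(\nu,\xi).
\label{SA}
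\end{equation}
When $\hat W$ does not decrease in $\xi$, we understand $f_S$ and $f_A$
through (\ref{SA}), for each $\nu\neq0$, as distributions in $\alpha$.

The substitution $\sigma=\nu\xi$ gives the classical result \cite{GG}
\begin{equation}
f_S[W]=f,\qquad
f_A[W]=\frac1\pi\,\mathcal P\!\!\int
\frac{f(\beta',\alpha)}{\beta'-\beta}\,d\beta' .
\end{equation}
The combination $f_S-if_A$ used in \cite{AS} thus returns twice the part
of $f$ with $\nu>0$, rather than $f$. The Radon transform by itself leaves
$\re f$ and $\im f$ independent. A relation between them needs further
input, which in our case is analyticity.

\subsection{The case of a function analytic in the slope}
\label{strip}

The exterior of the segment $[-1,1]$ in the $\xi$-plane, including
$\xi=\infty$, is mapped onto the strip $|\im w|<\pi$ by
\begin{equation}
w=\ln\frac{\xi+1}{\xi-1}.
\end{equation}
For $-1<\xi<1$ and $s=\pm1$, the point $\xi-is0$ goes to
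\begin{equation}
w=y+is\pi,\qquad y=\ln\frac{1+\xi}{1-\xi}.
\label{edge}
\end{equation}
We use the same symbol for a function of $\xi$, $w$ or $y$.

Let $G(w)$ be holomorphic on the closed strip, with
\begin{equation}
|G(w)|\le Ce^{a|\re w|},\qquad 0<a<\tfrac12 .
\label{growth}
\end{equation}
Without assuming any reality property, we write
\begin{equation}
G(y\pm i\pi)=G^e(y)\pm iG^o(y).
\end{equation}
Integrate $G(w')/\sinh\frac{w'-w}{2}$ counterclockwise around the strip.
By (\ref{growth}) the ends do not contribute. On the two edges the
denominator equals $\pm i\cosh\frac{y'-w}{2}$, so $G^o$ cancels. The only
pole, $w'=w$, has residue $2G(w)$. Hence
\begin{equation}
G(w)=\frac1{2\pi}\int_{-\infty}^{\infty}
\frac{G^e(y')\,dy'}{\cosh\frac{y'-w}{2}} .
\label{master}
\end{equation}

Next integrate $G(w')/\cosh\frac{w'-y}{2}$ for real $y$. On the edges the
denominator equals $\pm i\sinh\frac{y'-y}{2}$, so the principal value is
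$2i\,\mathcal P\!\int dy'\,G^e/\sinh\frac{y'-y}{2}$. The poles
$w'=y\pm i\pi$ lie on the contour and have residues
$\mp2iG(y\pm i\pi)$. Their sum multiplied by $i\pi$ is $4\pi iG^o(y)$.
Therefore
\begin{equation}
G^o(y)=(\mathcal TG^e)(y)\equiv\frac1{2\pi}\,
\mathcal P\!\!\int_{-\infty}^{\infty}
\frac{G^e(y')\,dy'}{\sinh\frac{y'-y}{2}} .
\label{T}
\end{equation}
With $\xi=\tanh(y/2)$ this takes Tricomi's form
\begin{equation}
G^o(\xi)=\frac{\sqrt{1-\xi^2}}{\pi}\,\mathcal P\!\!\int_{-1}^1
\frac{d\xi'}{\sqrt{1-\xi'^2}}\,\frac{G^e(\xi')}{\xi'-\xi}.
\label{Txi}
\end{equation}
This reconstruction is stable. In App.~\ref{AppA} we show that
\begin{gather}
\|\mathcal TE\|_a\le\sqrt2\,\max(1,\tan\pi a)\,\|E\|_a,
\label{norm}\\
\|E\|_a^2\equiv\int dy\,e^{-2a|y|}|E(y)|^2 .\nonumber
\end{gather}

The restriction $a<1/2$ is optimal, because $G=e^{w/2}$ has $G^e=0$ and
$G^o\ne0$. For larger $a$ only finitely many constants are lost. Indeed,
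if $G^e=0$, then $G$ extends to an entire function with
$G(w+2\pi i)=-G(w)$. It is thus a Laurent series in odd powers of
$e^{w/2}$, and the growth bound truncates this series.

\subsection{The additional term $f_A$ for a slope-dependent function}
\label{addterm}

We now let the function in (\ref{radon}) depend on the slope,
$f=f(\beta,\alpha;\xi)$. We call it {\it admissible} if it is a
distribution supported in $\Omega$, if $\hat f(\nu,\sigma;w)$ is
holomorphic on the closed strip, and if, for some $K$ and $a<1/2$,
\begin{gather}
|\hat f(\nu,\sigma;w)|\le C\varrho\,
e^{|\im\nu|+|\im\sigma|+a|\re w|},
\label{adm}\\
\varrho\equiv(1+|\nu|)^K(1+|\sigma|)^K .\nonumber
\end{gather}
For real $\nu$, the projection $\hat W(\nu,\xi)=\hat f(\nu,\nu\xi;\xi)$ is
then analytic outside $[-1,1]$. It is $O(|\xi\mp1|^{-a})$ at the
endpoints and $O(|\xi|^Ke^{|\nu\im\xi|})$ at infinity. On the real axis we
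write
\begin{equation}
W^{[s]}(x,\xi)=W(x,\xi-is0)=W^e+isW^o ,
\end{equation}
so that $W^o=0$ for $|\xi|>1$.

Consider first the moments $M_m(\xi)=\int dx\,x^mW$. They equal
$\int d\beta\,d\alpha\,(\beta+\xi\alpha)^mf$, so they are analytic off the
cut and $O(\xi^m)$ at infinity. Cauchy's formula gives
\begin{equation}
M_m(\xi)=Q_m(\xi)+\frac1\pi\int_{-1}^1\frac{M^o_m(\xi')}{\xi-\xi'}\,d\xi',
\label{mom}
\end{equation}
where $Q_m$ is a polynomial of degree at most $m$. Suppose that, on some
interval of $\xi$, $W^{[+]}$ is the Radon transform of a
slope-independent distribution on $\Omega$. Then each $M_m(\xi-i0)$ is a
polynomial on that interval. By uniqueness of analytic functions, $M_m$
is this polynomial in the whole cut plane, and $M_m^o=0$. Since $W^o$ has
compact support in $x$, we conclude that
{\it a slope-independent representation of $W^{[+]}$ on any interval of
$\xi$ implies $W^o\equiv0$.}

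Consider next the inner integral in (\ref{SA}) for $W^{[s]}$. After
smearing in $\alpha$, the contour can be moved to
$\im\xi\to-s\infty$. If $s\nu\alpha<-|\nu|$, the exponential overcomes the
growth of $\hat W$ and the integral vanishes. For $|\alpha|>1$ only
$\sgn\nu=s\sgn\alpha$ remains, that is,
$f_A[W^{[s]}]=is\sgn(\alpha)f_S[W^{[s]}]$. Separating the parts even and
odd in $s$, we find
\begin{equation}
\begin{aligned}
f_S[W^o]&=-\sgn(\alpha)\,f_A[W^e],\\
f_S[W^e]&=+\sgn(\alpha)\,f_A[W^o],
\end{aligned}
\qquad|\alpha|>1 .
\label{mix}
\end{equation}
As $W^o$ has compact support in $\xi$, its inner integral in (\ref{SA})
is entire in $\alpha$. It is therefore fixed by its values at
$|\alpha|>1$. Hence
{\it the additional term evaluated on $W^e$ determines $W^o$ completely.}

This can be made explicit. Fix a real $\nu$ and any smooth $\phi\ge0$,
$\phi\not\equiv0$, with compact support in $(|\nu|,\infty)$. Define
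\begin{equation}
\kappa(\xi)=\frac1r\int d\tau\,\phi(\tau)\,e^{-\tau r},\qquad
r=\sqrt{1-\xi^2},
\end{equation}
with the principal branch of the root. Writing $\xi=\cos\theta$,
$r=\sin\theta$, one sees that $\re r\ge|\im\xi|$. Integration by parts in
$\tau$ then shows that $\kappa\hat W$ decreases faster than any power in
both half-planes. Its singularities at $\xi=\pm1$ are integrable. Its
boundary values $h_\pm$ at $\xi\pm i0$ therefore obey
\begin{equation}
\mathcal P\!\!\int\frac{h_\pm(\xi')\,d\xi'}{\xi'-\xi}
=\pm i\pi h_\pm(\xi).
\end{equation}
For $|\xi|<1$, $\kappa$ is real and has no jump, so
$h_+-h_-=-2i\kappa\hat W^o$. For $|\xi|>1$, $\hat W$ has no jump and the
two values of $\kappa$ are complex conjugate. In both regions
$h_++h_-=2\hat W^e\re\kappa$. Adding the two relations, we get for
$|\xi|<1$
\begin{equation}
\hat W^o(\nu,\xi)=\frac1{\pi\kappa(\xi)}\,
\mathcal P\!\!\int_{-\infty}^{\infty}
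\frac{\re\kappa(\xi')}{\xi'-\xi}\,\hat W^e(\nu,\xi')\,d\xi' .
\label{explicit}
\end{equation}

\section{The DD functions with Wilson lines: the support theorem and
the analyticity in skewness}
\label{graphs}

\subsection{The invariant amplitudes}

Let $p=P-\Delta/2$, $p'=P+\Delta/2$, $p^2=p'^2=M^2$ and $t=\Delta^2$. Let
$n$ be a future-pointing light-like vector, and
$\xi=-(n\Delta)/2(nP)$. For $nz=0$ and $z^2=-b^2<0$ we consider
\begin{align}
\mathcal M^{[s]}&=\langle p'|\,\bar\psi\,\mathcal W_s^\dagger(-\tfrac z2)\,
\slashed n\,\mathcal W_s\psi(\tfrac z2)\,|p\rangle,\\
\mathcal W_s(x)&={\rm P}\exp\Big[-ig\!\int_0^\infty\!\! d\lambda\,
e^{-\delta\lambda}\,v\!\cdot\!A(x+\lambda v)\Big],\nonumber
\end{align}
where $v=sn$. Thus $s=+1$ and $s=-1$ label the future- and past-pointing
lines, and $\delta>0$ is the rapidity regulator of \cite{ESV}. As usual,
we use the Feynman gauge, where the link at infinity is omitted
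\cite{BJY}, and we compute with time-ordered products \cite{DG}.

The length of $n$ matters at $\delta\ne0$. We fix it by $(np)(np')=1$,
which gives
\begin{equation}
np=e^{y/2},\qquad np'=e^{-y/2},
\label{nnorm}
\end{equation}
with $y$ as in (\ref{edge}). The rapidity scale is thereby referred to
$p^+p'^+\propto1-\xi^2$. The same combination appears in the GTMD
evolution equation of \cite{Ech}.

Lorentz covariance, parity and the Dirac equation give (App.~\ref{AppB})
\begin{multline}
\mathcal M^{[s]}=\bar u(p')\Big\{\slashed n\,\hat h^{[s]}
+cM[\slashed n,\slashed z]\,\hat f^{[s]}\\
+(nP)\big(\hat g_1^{[s]}+\slashed z\,\hat g_2^{[s]}\big)\Big\}u(p).
\label{decomp}
\end{multline}
The constant $c$ is fixed in Sec.~\ref{phys}. The amplitudes depend on
$\xi$, $t$, $b^2$ and
\begin{equation}
\nu=Pz,\qquad
\sigma=-\tfrac12\Delta z=\xi\nu+\tfrac12\,{\bf b}\cdot\bm\Delta_\perp .
\end{equation}
The last equality holds in a frame with $P_\perp=0$, where
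${\bf b}=z_\perp$. In what follows $t$ and $b^2$ are fixed and suppressed.

The nucleons are represented by local colour-singlet three-quark currents
of definite parity at the points $X$ and $X'$. These points are integrated
with the weight $e^{-ipX+ip'X'}$. Until the residue at the nucleon poles
is taken, $M$ is a free parameter. Each propagator, with any derivatives
acting on it, is an integral over a Schwinger parameter $\tau>0$ of a
polynomial in $x$ times $\exp(-ix^2/4\tau-im^2\tau)$. By a
{\it regulated graph} we mean a graph with $\delta>0$ whose Schwinger
parameters are restricted to a compact subset of $(0,\infty)$. The
argument below holds separately for each value of these parameters and in
any dimension.

\subsection{The support theorem}

Take a graph with $N$ gluons attached to the Wilson lines. Its
{\it fixed vertices} are the two quark fields at $\pm z/2$ and the $N$
points $\pm z/2+\lambda_jv$. Exactly one propagator ends at each of them.
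All other vertices are integrated over.

We first show that only graphs whose propagators form a single connected
component contribute. At most one of the three quark lines leaving $X$
can end on $\psi$, so $X$ and $X'$ lie in the same component. Vacuum
bubbles, and terms in which this component does not touch the operator,
are dropped as usual. Any other component contains either both quark
fields or neither of them. In the first case its quark line closes into a
trace with $\slashed n$. In the second case it contains a Wilson-line
vertex, which carries a factor $v^\mu$. In both cases it is a Lorentz
scalar built from $z$ and $n$ only, with at least one factor of $n$ in
each term. It vanishes because $n^2=nz=0$.

For a connected graph the integrand is a polynomial times
\begin{equation}
\exp\Big[-i\sum_{\langle kl\rangle}c_{kl}(x_k-x_l)^2-ipX+ip'X'\Big],
\label{gauss}
\end{equation}
where the sum runs over the propagators and $c_{kl}=1/4\tau_{kl}>0$. For
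each fixed vertex $j$, let $\pi^j_k$ solve the discrete Dirichlet problem
\begin{equation}
\sum_lc_{kl}\,(\pi^j_k-\pi^j_l)=0
\label{dirichlet}
\end{equation}
at all integrated vertices $k$, with $\pi_k^j=\delta^j_k$ at the fixed
ones. Each $\pi^j_k$ is a weighted average of its neighbours. By the
maximum principle the solution is unique and non-negative, and uniqueness
gives $\sum_j\pi^j_k=1$. The integrated vertices form a connected set,
since each fixed vertex has only one line. If $\pi^j$ vanished at one of
them, it would vanish at all of them and at their neighbours, including
$j$. This is impossible, so
\begin{equation}
\pi_j\equiv\pi^j_X>0,\qquad \pi_j'\equiv\pi^j_{X'}>0 .
\label{pos}
\end{equation}

Now substitute $x_k=\bar x_k+r_k$, where $\bar x_k=\sum_j\pi^j_kx_j$ and
$r_k=0$ at the fixed vertices. By (\ref{dirichlet}) the quadratic form in
(\ref{gauss}) has no cross terms. Each $\bar x_k-\bar x_l$ is a
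combination of $z$ and $v$. Its square is a multiple of $z^2$ and
{\it does not depend on the $\lambda_j$}. The Gaussian integral over the
$r_k$ gives a polynomial times an exponential depending only on $M^2$ and
$t$. The remaining exponential is
\begin{multline}
e^{-ip\bar X+ip'\bar X'}=e^{-i\beta\nu-i\alpha\sigma}\\
\times\exp\Big[-i\sum_{j=1}^N\lambda_j(\pi_j\omega-\pi_j'\omega')\Big],
\label{phase}
\end{multline}
where $\omega=vp$, $\omega'=vp'$ and
\begin{equation}
\beta=u-u',\qquad\alpha=u+u'-1 .
\end{equation}
Here $u$ and $u'$ are the sums of $\pi_j$ and $\pi'_j$ over the field
$\psi$ and the vertices on its Wilson line. We have $0<u,u'<1$, so
$(\beta,\alpha)\in\Omega$. Polynomial factors in $\nu$ and $\sigma$ only
produce derivatives with respect to $\beta$ and $\alpha$.

Thus {\it at each $\xi$ the amplitude $\hat f^{[s]}$ is the Fourier
transform of a DD $f^{[s]}(\beta,\alpha;\xi)$ supported in $\Omega$.}
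The corresponding GTMD in ${\bf b}$-space is
\begin{multline}
\int\frac{d\nu}{2\pi}e^{ix\nu}\hat f^{[s]}=\int d\beta\,d\alpha\,
\delta(x-\beta-\xi\alpha)\\
\times e^{-i\alpha\,{\bf b}\cdot\bm\Delta_\perp/2}
f^{[s]}(\beta,\alpha;\xi).
\label{gtmd}
\end{multline}
At ${\bf b}\cdot\bm\Delta_\perp=0$ it is the projection $W^{[s]}$ of
Sec.~\ref{addterm}.

\subsection{The analyticity in skewness}

On each Wilson line number the vertices outwards, and write
$\lambda_j=\sum_{i\le j}\rho_i$ with $\rho_i>0$. The last factor of
(\ref{phase}), together with the regulator, becomes
$\exp(-\sum_i\rho_iD_i)$, where
\begin{equation}
D_i=\delta_i+iU_i\omega-iU_i'\omega' .
\end{equation}
Here $U_i=\sum_{j\ge i}\pi_j$, $U'_i=\sum_{j\ge i}\pi'_j$ and
$\delta_i=\sum_{j\ge i}\delta$, the sums running over the same line. All
three are positive by (\ref{pos}). From (\ref{nnorm}),
\begin{equation}
i\omega=e^{w/2},\qquad-i\omega'=e^{-w/2},\qquad w=y+is\pi .
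\end{equation}
Consequently
\begin{equation}
D_i=\delta_i+U_ie^{w/2}+U_i'e^{-w/2}.
\label{D}
\end{equation}
For $|\im w|\le\pi$ we have $\re e^{\pm w/2}\ge0$, so $\re D_i\ge\delta$.
{\it No eikonal denominator vanishes anywhere in the closed strip.}

It remains to count the powers of $n$ in the numerator. The quantity
$s\mathcal M^{[s]}$ depends on $s$ and $n$ only through $v$. Hence the
coefficients $\hat h^{[s]}$ and $\hat f^{[s]}$ of $\slashed n$ and
$[\slashed n,\slashed z]$ are the same functions of $\omega,\omega'$ for
both signs of $s$.

The $\rho_i$ enter the polynomial only through the vectors $\rho_iv$. A
monomial $\prod_i\rho_i^{m_i}$ of total degree $m$ therefore comes with
$N+m+1$ factors of $v$: $N$ from the gluon vertices, $m$ from the
positions, and one from the quark vertex. In the terms with $\hat h$ and
$\hat f$, one factor stays in the Dirac structure. The other $N+m$ can
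only appear as $\omega$ or $\omega'$, because $v^2=vz=0$. The integrals
over $\rho_i$ give $\prod_im_i!/D_i^{m_i+1}$, that is, exactly $N+m$
denominators. So, at fixed Schwinger parameters, $\hat f$ is a finite sum
of terms
\begin{equation}
Q(\nu,\sigma)\,e^{-i\beta\nu-i\alpha\sigma}
\prod_{k=1}^{N+m}\frac{e^{\pm w/2}}{D_{i_k}},
\label{final}
\end{equation}
with a sign chosen for each factor. The coefficient $Q$ is polynomial in
$\nu,\sigma$, entire in $t$, and independent of $w$ and $s$.

Each ratio in (\ref{final}) is holomorphic on the closed strip. It tends
to $1/U_i$ or $1/U_i'$ at one end and to zero at the other, so it is
bounded. The bound is uniform on compact sets of Schwinger parameters.
We have proved the following theorem.

{\it For every regulated graph, of any order, there is one function
$f(\beta,\alpha;\xi)$ such that
\begin{equation}
f^{[s]}(\beta,\alpha;\xi)=f(\beta,\alpha;\xi-is0),\quad-1<\xi<1 .
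\label{theorem}
\end{equation}
It is analytic outside $[-1,1]$, including $\xi=\infty$, and it is
admissible for every $0<a<1/2$. The same holds for $h$.}

For $\hat g_1$ and $\hat g_2$ the numerator has one more factor $\omega$
or $\omega'$, and it is divided by $vP=-i\sinh(w/2)$. These amplitudes
also satisfy (\ref{theorem}), but they may have a simple pole at $w=0$,
i.e., a term linear in $\xi$ at infinity. They obey (\ref{Txi}) after this
term has been subtracted.

\subsection{Removal of the regulators}
\label{limit}

The renormalized GTMD contains a soft factor and an ultraviolet factor
\cite{Ech,BERR}. With the choice (\ref{nnorm}), the soft factor is a
number independent of $\xi$ and $s$. The ultraviolet factor depends on the
kinematics through the logarithms of the two quark plus-momenta,
$u\omega-u'\omega'$ and $(1-u)\omega-(1-u')\omega'$. Regulated as in
(\ref{D}), these are
\begin{equation}
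\begin{aligned}
\ell_1&=\ln\big[\delta+ue^{w/2}+u'e^{-w/2}\big],\\
\ell_2&=\ln\big[\delta+(1-u)e^{w/2}+(1-u')e^{-w/2}\big].
\end{aligned}
\label{logs}
\end{equation}
They are holomorphic on the closed strip and grow linearly in $w$. Their
derivatives with respect to $u,u'$ are bounded there. Multiplying the DD
of a regulated graph by a polynomial in $\ell_1,\ell_2$ therefore
preserves admissibility.

Summing graphs, removing regulators and taking the nucleon residue are
limits of linear operations. Let $\hat f_j$ be the approximating
amplitudes, and let $\hat f^e$ be the $T$-even part of the physical one.
Our assumption is that, for some $K$ and some $0<a<1/2$,
\begin{equation}
\sup_{\nu,\sigma\in\mathbb R}\;\varrho^{-1}\,
\|\hat f^e_j-\hat f^e\|_a\;\longrightarrow\;0 .
\label{conv}
\end{equation}
No convergence needs to be assumed for the $T$-odd part. By (\ref{norm}),
it converges automatically to $\mathcal T\hat f^e$. In App.~\ref{AppA} we
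verify that the results of Sec.~\ref{addterm} pass to the limit as well.

We do not prove (\ref{conv}). A passage from graphs to hadrons is also
needed for the support of ordinary DDs \cite{Rad97}. The extra content of
(\ref{conv}) is that, in mean square, the amplitude at fixed $\nu,\sigma$
grows more slowly than $(1-\xi^2)^{-1/2}$ at $\xi\to\pm1$. Any power of
logarithms is allowed. A stronger power growth, which resummation may
produce at some scales, would require the finitely many constants
described in Sec.~\ref{strip}.

\section{The Sivers function and the generalized transverse-momentum
dependent functions}
\label{phys}

The $T$-even and $T$-odd parts of the DD are defined by
$f^{[\pm]}=f^e\pm if^o$. Time reversal makes them its real and imaginary
parts \cite{MMS}. At $\Delta=0$ the only structure in (\ref{decomp}) that
depends on the nucleon spin is $[\slashed n,\slashed z]$. Its coefficient
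thus gives the Sivers function. We choose the conventional constant $c$
so that
\begin{equation}
W^o(x,0)\big|_{t=0}=\tilde f^{\perp(1)}_{1T}(x,b),
\label{sivdef}
\end{equation}
where, for the future-pointing lines,
\begin{equation*}
\tilde f^{\perp(1)}_{1T}(x,b)=-\frac2{M^2}\frac{\partial}{\partial b^2}
\int d^2{\bf k}\,e^{i{\bf k}\cdot{\bf b}}f^\perp_{1T}(x,{\bf k}^2).
\end{equation*}
The amplitude $\hat f$ is the covariant counterpart of the GTMD $E_2$ of
\cite{AS}; see App.~\ref{AppB}.

Combining (\ref{theorem}) with (\ref{Txi}), we obtain the main result.
{\it For regulated graphs of any order, and for their limits in the sense
of (\ref{conv}), the $T$-odd part of the DD is fixed by the $T$-even
part:}
\begin{multline}
f^o(\beta,\alpha;\xi)=\frac{\sqrt{1-\xi^2}}{\pi}\\
\times\mathcal P\!\!\int_{-1}^1\frac{d\xi'}{\sqrt{1-\xi'^2}}\,
\frac{f^e(\beta,\alpha;\xi')}{\xi'-\xi}.
\label{main}
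\end{multline}
{\it The relation has no subtraction constant, and errors in $f^e$
propagate to $f^o$ with the bound (\ref{norm}).}

Setting $\xi=0$, $t=0$ and integrating over $\alpha$, we find
\begin{multline}
\tilde f^{\perp(1)}_{1T}(x,b)=\frac1\pi\,\mathcal P\!\!\int_{-1}^1
\frac{d\xi}{\xi\sqrt{1-\xi^2}}\\
\times\int d\alpha\,f^e(x,\alpha;\xi)\Big|_{t=0}.
\label{Siv1}
\end{multline}
For a limiting amplitude, (\ref{main}) holds for almost all $\xi$. Its use
at $\xi=0$ requires H\"older continuity near that point, after smearing
in $x$. No Radon inversion is needed in (\ref{Siv1}), since
$\int d\alpha\,f^e$ is the Fourier transform in $\nu$ of the $T$-even
amplitude at $\Delta z=0$. Without gluons on the Wilson lines, $f^e$ does
not depend on $\xi$ and the right-hand side vanishes, as it must.

One may prefer the input used in \cite{AS}, namely the Radon projections
for all real slopes. They are defined at $|\xi|>1$ by the continuation
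(\ref{theorem}). Then (\ref{explicit}) gives
\begin{multline}
\int dx\,e^{-i\nu x}\tilde f^{\perp(1)}_{1T}(x,b)=\frac1{\pi\kappa(0)}\\
\times\mathcal P\!\!\int_{-\infty}^\infty\frac{d\xi}{\xi}\,
\re\kappa(\xi)\;\hat W^e(\nu,\xi)\Big|_{t=0}.
\label{Siv2}
\end{multline}
Unlike the formula of \cite{AS}, Eqs.~(\ref{Siv1}) and (\ref{Siv2}) do not
contain the unknown imaginary part on the right-hand side.

The additional term also acquires a precise meaning. By (\ref{mix}), at
$|\alpha|>1$ the additional term of the real part equals, up to a sign,
the standard term of the imaginary part. By (\ref{mom}), the $T$-even
moments deviate from polynomials by exactly the Hilbert transform of the
$T$-odd moments. In particular, {\it at $t=0$ a $\xi$-independent complex
DD at fixed $b$ is incompatible with a nonzero Sivers function.}

The integrals above are taken at fixed invariants. For real momenta and
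given $|\xi|<1$, the invariants fill the region
\begin{equation}
\begin{gathered}
\bm\Delta_\perp^2=-t(1-\xi^2)-4M^2\xi^2\ge0,\\
|\sigma-\xi\nu|\le b\,|\bm\Delta_\perp|/2 ,
\end{gathered}
\end{equation}
which has a nonempty interior. The values at $t=0$, $\xi\ne0$ are reached
by analytic continuation, as they must be in \cite{AS}. For regulated
graphs this continuation is unique, since (\ref{final}) is entire in
$\nu,\sigma,t$. The same is true of a limit that stays analytic near the
half-line $t\le0$. The bound (\ref{norm}) refers to the dispersion
integral and not to this continuation.

Finally, we compare with the one-loop matching coefficients of
\cite{BERR}, which were computed without any use of analyticity in $\xi$.
For $x,\xi>0$ they depend on the Wilson-line direction $s$ through two
expressions (Eq.~(14) and Table~1 of that paper):
\begin{equation}
\ln\Big|1-\frac{\xi^2}{x^2}\Big|+is\pi\theta(\xi-x),\qquad
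\frac1{1-\xi/x'+is0}.
\label{oneloop}
\end{equation}
Here $x'>0$ is the momentum fraction of the GPD.

At $\delta\to0$ and $x=\beta+\xi\alpha$, the arguments of the logarithms
(\ref{logs}) on the edge $w=y+is\pi$ are $is(\xi\pm x)/\sqrt{1-\xi^2}$.
Hence
\begin{equation}
\ell_1+\ell_2=\ln\frac{|x^2-\xi^2|}{1-\xi^2}
+is\pi\sgn(\xi)\,\theta(|\xi|-|x|).
\end{equation}
This is the first expression in (\ref{oneloop}), with the rapidity scale
referred to $p^+p'^+$. For the second one, write
$x'-\xi=\beta-\xi(1-\alpha)$ in the DD variables of the GPD. Since
$\alpha<1$, the rule $\xi\to\xi-is0$ turns it into $x'-\xi+is0$. Both
imaginary parts found in \cite{BERR} are thus reproduced, in sign and in
magnitude.

\section{Conclusions}

We have shown that the Wilson lines make the transverse-momentum dependent
DD a function of the skewness. For regulated graphs of any order, this
function is supported in the usual rhombus and is bounded and analytic
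outside $-1\le\xi\le1$. The two directions of the Wilson lines correspond
to the two sides of the cut. The proof rests on the positivity
(\ref{pos}) of the weights with which the nucleon momenta flow into the
Wilson lines.

As a consequence, the $T$-odd part follows from the $T$-even part by the
stable, unsubtracted relation (\ref{main}). The Sivers function is given
by (\ref{Siv1}) or (\ref{Siv2}). The mixing of real and imaginary parts
anticipated in \cite{AS} does occur, and the additional term describes it
through (\ref{mix}). Its origin is the analyticity in $\xi$. The one-loop
phases of \cite{BERR} are the lowest-order instance of this property.

It remains open to prove the convergence condition (\ref{conv}) for the
nucleon matrix element, or to derive (\ref{theorem}) without Feynman
graphs.

\appendix

\section{Stability and the passage to the limit}
\label{AppA}

The function $G=e^{\gamma w}$ with $|\re\gamma|<1/2$ has
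$G^e=e^{\gamma y}\cos\pi\gamma$ and $G^o=e^{\gamma y}\sin\pi\gamma$. By
(\ref{T}), $\mathcal Te^{\gamma y}=\tan(\pi\gamma)\,e^{\gamma y}$. Thus
$e^{\mp ay}\mathcal Te^{\pm ay}$ is a convolution with Fourier multiplier
$\tan\pi(\pm a+ik)$, and
\begin{equation}
|\tan\pi(\pm a+ik)|^2=\frac{\cosh2\pi k-\cos2\pi a}{\cosh2\pi k+\cos2\pi a}
\le\mu^2 ,
\end{equation}
where $\mu=\max(1,\tan\pi a)$. Split $E=E_++E_-$, with $E_\pm$ supported
in $\pm y>0$. Since $e^{-a|y|}\le e^{\mp ay}$, Plancherel's theorem gives
\begin{equation}
\|\mathcal TE_\pm\|_a\le\|e^{\mp ay}\mathcal TE_\pm\|_{L^2}
\le\mu\|E_\pm\|_a .
\end{equation}
Adding the two estimates proves (\ref{norm}).

Now assume (\ref{conv}). Then $\hat f^o_j\to\mathcal T\hat f^e$ in the
same sense. This proves (\ref{main}) for the limit, whose support remains
in $\Omega$.

Each $\hat f_j^e$ has exponential type at most one in $\nu$ and in
$\sigma$. Applying the Phragm\'en--Lindel\"of principle to the
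differences $\hat f^e_j-\hat f_l^e$ extends (\ref{conv}) to complex
$\nu,\sigma$, with $\varrho$ replaced by
$\varrho\,e^{|\im\nu|+|\im\sigma|}$. By Cauchy's estimates, the Taylor
series in $\sigma$ can then be summed at $\sigma=\nu\xi$, $|\xi|<1$. Hence
$\hat W_j^e$, $\hat W_j^o$ and the moments converge on the cut in the norm
$\|\cdot\|_a$. This implies convergence in $L^2(d\xi)$ and in
$L^1(d\xi/\sqrt{1-\xi^2})$.

For $|\xi|>1$ the variable $w$ is real. There, (\ref{master}) and the
Cauchy--Schwarz inequality give $|G(w)|\le C\|G^e\|_a\,e^{a|w|}$, so
\begin{equation}
|\hat W_j-\hat W|\le\varepsilon_j\,(1+|\xi|)^Ke^{a|w|},\qquad
\varepsilon_j\to0 .
\end{equation}
These bounds allow the limit to be taken in (\ref{mom}), in (\ref{mix})
as distributions, and in (\ref{explicit}) locally in $L^2(-1,1)$. The
uniqueness argument after (\ref{mom}) also persists, because a Cauchy
integral of an $L^2$ function is determined by its boundary values on any
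interval.

\section{The spinor basis}
\label{AppB}

At fixed $\lambda_j$ and Schwinger parameters, the numerator of a graph is
a parity-even covariant Dirac matrix, polynomial in $p,p',z,n$. It is a
sum of products of $\slashed p,\slashed p',\slashed z,\slashed n$, with
coefficients polynomial in the scalar products. We anticommute
$\slashed p$ to the right and $\slashed p'$ to the left, and use the Dirac
equation. Only $1$, $\slashed n$, $\slashed z$ and
$\slashed n\slashed z=\frac12[\slashed n,\slashed z]$ remain. No
denominators arise, and the degree in $n$ is preserved, as required in
Sec.~\ref{graphs}.

When $p,p',z,n$ are linearly independent, their products span all Dirac
matrices. The four structures then span the four-dimensional space of
spin amplitudes, so (\ref{decomp}) is unique. At other points the
amplitudes are defined by continuity.

To compare with the light-front basis of \cite{AS}, write
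$z=\nu n/(nP)+z_\perp$ and
\begin{equation*}
\Delta_\perp=(1+\xi)p'-(1-\xi)p-2\xi P^2n/(nP).
\end{equation*}
Between the spinors, the Dirac equation gives
\begin{align}
2(1-\xi^2)(nP)&\doteq2M\slashed n
+\tfrac12[\slashed n,\slashed\Delta_\perp],\\
2M\slashed z_\perp&\doteq\xi(z_\perp\Delta)
+\frac{\xi P^2}{nP}[\slashed n,\slashed z_\perp]
-\tfrac12[\slashed z_\perp,\slashed\Delta_\perp].\nonumber
\end{align}
In the light-front basis the coefficient of
$[\slashed n,\slashed z_\perp]$, which corresponds to $E_2$, is therefore
$cM\hat f+\xi P^2\hat g_2/2M$. It reduces to $cM\hat f$ at $\xi=0$. It is
also analytic in the finite $\xi$-plane outside $[-1,1]$, so the
obstruction to a $\xi$-independent DD applies to it as well.

\begin{thebibliography}{99}

\bibitem{DM} D.~M\"uller et al., Fortschr. Phys. {\bf 42}, 101 (1994).

\bibitem{Ji} X.~Ji, Phys. Rev. D {\bf 55}, 7114 (1997).

\bibitem{Rad97} A.~V.~Radyushkin, Phys. Rev. D {\bf 56}, 5524 (1997).

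\bibitem{MMS} S.~Meissner, A.~Metz and M.~Schlegel,
JHEP {\bf 08}, 056 (2009).

\bibitem{Sivers} D.~Sivers, Phys. Rev. D {\bf 41}, 83 (1990).

\bibitem{BHS} S.~J.~Brodsky, D.~S.~Hwang and I.~Schmidt,
Phys. Lett. B {\bf 530}, 99 (2002).

\bibitem{Collins} J.~C.~Collins, Phys. Lett. B {\bf 536}, 43 (2002).

\bibitem{Ter} O.~V.~Teryaev, Phys. Lett. B {\bf 510}, 125 (2001).

\bibitem{Chouika} N.~Chouika, C.~Mezrag, H.~Moutarde and
J.~Rodr\'iguez-Quintero, Eur. Phys. J. C {\bf 77}, 906 (2017).

\bibitem{AS} I.~V.~Anikin and L.~Szymanowski,
Phys. Rev. D {\bf 100}, 094034 (2019), arXiv:1909.00017.

\bibitem{Anikin} I.~V.~Anikin, arXiv:2504.01744; arXiv:2506.18911;
arXiv:2605.28670; arXiv:2611.07376.

\bibitem{Burkardt} M.~Burkardt, Nucl. Phys. A {\bf 735}, 185 (2004).

\bibitem{MMG} S.~Meissner, A.~Metz and K.~Goeke,
Phys. Rev. D {\bf 76}, 034002 (2007).

\bibitem{PRB} B.~Pasquini, S.~Rodini and A.~Bacchetta,
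Phys. Rev. D {\bf 100}, 054039 (2019).

\bibitem{BERR} V.~Bertone, M.~G.~Echevarria, O.~del Rio and S.~Rodini,
``One-loop matching for leading-twist generalised
transverse-momentum-dependent distributions,'' arXiv:2502.07576.

\bibitem{Rad84} A.~V.~Radyushkin,
Theor. Math. Phys. {\bf 61}, 1144 (1984).

\bibitem{Musch} B.~U.~Musch, Ph.~H\"agler, M.~Engelhardt, J.~W.~Negele
and A.~Sch\"afer, Phys. Rev. D {\bf 85}, 094510 (2012).

\bibitem{Tricomi} F.~G.~Tricomi, Quart. J. Math. {\bf 2}, 199 (1951).

\bibitem{Vlad} A.~Vladimirov, JHEP {\bf 04}, 045 (2018),
arXiv:1707.07606.

\bibitem{Liu} Y.~Liu, ``Revisiting the time-ordering issue of TMD soft
factors: causality, coordinate space analyticity and new equalities,''
arXiv:2312.05957.

\bibitem{AT} I.~V.~Anikin and O.~V.~Teryaev,
Phys. Rev. D {\bf 76}, 056007 (2007).

\bibitem{DI} M.~Diehl and D.~Yu.~Ivanov,
Eur. Phys. J. C {\bf 52}, 919 (2007).

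\bibitem{GG} I.~M.~Gelfand and M.~I.~Graev,
Funct. Anal. Appl. {\bf 25}, 1 (1991);
F.~Noo, R.~Clackdoyle and J.~D.~Pack,
Phys. Med. Biol. {\bf 49}, 3903 (2004).

\bibitem{ESV} M.~G.~Echevarria, I.~Scimemi and A.~Vladimirov,
Phys. Rev. D {\bf 93}, 054004 (2016).

\bibitem{BJY} A.~V.~Belitsky, X.~Ji and F.~Yuan,
Nucl. Phys. B {\bf 656}, 165 (2003).

\bibitem{DG} M.~Diehl and T.~Gousset,
Phys. Lett. B {\bf 428}, 359 (1998).

\bibitem{Ech} M.~G.~Echevarria et al.,
Phys. Lett. B {\bf 759}, 336 (2016), arXiv:1602.06953.

\end{thebibliography}
\end{document}
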